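\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\swapnumbers
\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{ntn}[nul]{Notation}
\newtheorem{exm}[nul]{Example}
\newtheorem{rec}[nul]{Recollection}
\newtheorem{rmk}[nul]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}[nul]{Corollary}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\fmod}{\mathbf{mod}}
\newcommand{\ZZ}{\mathbf{Z}}
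\newcommand{\EE}{\mathbf{E}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}

\title{On differential operators and Gersten's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We filter the coherent $\sD$-modules on a smooth variety by the dimension of their characteristic varieties, and we prove that the resulting Gersten complex computes the $K$-cohomology of the variety. The proof rests on a splitting theorem for the $K$-theory of differential polynomial rings over an arbitrary noetherian ring. We deduce Gersten's conjecture for Weyl algebras, and a description of Chow groups by $\sD$-modules in which zero-cycles correspond to holonomic modules. In characteristic zero, we show that an enveloping algebra satisfies Gersten's conjecture exactly when the Lie algebra is solvable.
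\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

We prove here (Th.~\ref{thm:comparison}) that the Chow groups of a smooth variety $X$, and all of its $K$-cohomology, can be computed from coherent $\sD_X$-modules. The characteristic variety takes over the role of the support.

The question comes from Barwick's Theorem of the Heart \cite[Th.~6.1]{Barwick}, which says that a stable $\infty$-category with a bounded t-structure has the same connective $K$-theory as its heart. Its behaviour in negative degrees has since been settled by Antieau, Gepner and Heller, by Ramzi, Sosnilo and Winges, and by Efimov \cite{AGH,RSW,Efimov}. Barwick used the theorem to produce many abelian models for the $G$-theory of a scheme. But $G(X)$ is most useful together with its filtration by dimension of support, which gives rise to the Gersten complex and the Chow groups. So one wants to know which models carry this finer structure.

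For Barwick's perverse models the answer is immediate, since they give the same filtered spectrum (Ex.~\ref{exm:perverse}). Quillen's theorem on filtered rings \cite[\S6, Th.~7]{Quillen} provides a model of another kind, namely coherent $\sD_X$-modules. Here the equivalence of $K$-theories does not come from an equivalence of derived categories, and the two filtrations look nothing alike. In characteristic zero the characteristic varieties are coisotropic, the residue fields are replaced by skew fields of endomorphisms, and there are simple modules that are not holonomic \cite{Stafford}. We show that the two Gersten complexes nonetheless have the same homology.

\begin{thm*}[Comparison]
Let $X$ be a smooth separated variety of dimension $n$ over a field. Filter coherent $\sO_X$-modules by dimension of support, and coherent $\sD_X$-modules by dimension of characteristic variety. Then $\sD_X\otimes_{\sO_X}-$ induces a quasi-isomorphism of Gersten complexes that raises dimensions by $n$. Hence the two spectral sequences converging to $K_*(X)$ agree from $E^2$ on.
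\end{thm*}

In positive characteristic, $\sD_X$ means crystalline differential operators. The theorem also holds for twisted and logarithmic operators, and more generally for what we call \emph{locally solvable} sheaves of differential operators on any separated scheme of finite type over a field (Df.~\ref{dfn:solvable}).

The spectral sequence of a dimension filtration on a noetherian noncommutative space was constructed by Pappacena \cite{Pappacena}, who studied it for fully bounded rings. Gersten's conjecture is known for Azumaya algebras over regular local rings of geometric origin \cite{PaninSuslin}, and Chow groups of algebras finite over their centres are studied in \cite{BelmansKlein,Kato}. Ardakov and Wadsley \cite{ArdakovWadsley} examined the dimension filtration on $K_0$ of Iwasawa algebras. For $\sD$-modules, Patel \cite{Patel} and Groechenig \cite{Groechenig} constructed maps from the $K$-theory of holonomic modules to $K$-theory with supports. We know of no earlier computation of the homology of the Gersten complex of $\sD_X$, even for $X=\mathbf{A}^2$ in characteristic zero.

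The commutative predecessor of our theorem is the homotopy invariance of $K$-cohomology \cite{Sherman,Gillet,Rost}. Its usual proof works over one point of the base at a time. We replace it by a statement that needs no points and holds at the level of spectra (Th.~\ref{thm:splitting}).

\begin{thm*}[Splitting]
Let $B$ be a left noetherian ring whose finitely generated modules are filtered by Serre subcategories, and let $A=B[t;\delta]$ be a differential polynomial ring. For the induced filtration on $A$-modules, the tower of $K$-theory spectra of $A$ is the direct sum of the shifted tower of $B$ and a tower whose transition maps are null.
\end{thm*}

Two arguments in the proof are Quillen's: his proof of the theorem on filtered rings, and the use of additivity in his proof of Gersten's conjecture. What we add is to interleave two filtrations on $A$-modules, so that the first argument computes one of them and the second measures the difference.

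The last three sections contain applications.
\begin{enumerate}
\item[---] Gersten's conjecture holds for Weyl algebras, for enveloping algebras of solvable Lie algebras, and for the local rings of $\sD_X$ (Th.~\ref{thm:weyl} and Cor.~\ref{cor:local}).
\item[---] The characteristic cycle identifies the Chow groups of $\sD_X$ with those of $T^*X$ (Th.~\ref{thm:cc}). In characteristic zero, two holonomic modules have the same class in $K_0$ of subholonomic modules exactly when they have the same characteristic class in $\CH_0(X)$ (Cor.~\ref{cor:holonomic}).
\item[---] In characteristic zero, the lowest nonzero Chow group of $U(\fg)$ is the representation ring of a Levi factor. Thus $U(\fg)$ satisfies Gersten's conjecture if and only if $\fg$ is solvable (Th.~\ref{thm:lie}).
\end{enumerate}

These results concern one family of models, and they fall short of the generality of the Theorem of the Heart. They stop at $K$-cohomology: we do not describe higher Chow groups by $\sD$-modules. They also say nothing new about Gersten's conjecture for commutative regular local rings, for which counterexamples in ramified mixed characteristic have recently been given \cite{Feld,OpenAI}.

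\section{Preliminaries}

Throughout, $k$ is a field, modules are left modules, and $K$ denotes the connective $K$-theory spectrum. For a left noetherian ring $B$, we write $\Mod(B)$ for the category of all modules and $\fmod(B)$ for the finitely generated ones.

\begin{rec}[{\cite[\S\S3--5]{Quillen}}]
We use four theorems of Quillen.
\begin{enumerate}[(1)]
\item \emph{Additivity.} A short exact sequence $F'\to F\to F''$ of exact functors gives $K(F)\simeq K(F')+K(F'')$.
\item \emph{Resolution.} Let a full subcategory of an abelian category be closed under extensions and kernels of epimorphisms. If every object has a finite resolution by its objects, then the inclusion is a $K$-equivalence.
\item \emph{D\'evissage.} Let a full subcategory of an abelian category be closed under subquotients and finite sums. If every object has a finite filtration with quotients in it, then the inclusion is a $K$-equivalence. In particular, if all objects of $\sA$ have finite length, then $K(\sA)\simeq\bigoplus_S K(D_S)$. Here $S$ runs over the isomorphism classes of simple objects, and $D_S=\End(S)^{\mathrm{op}}$.
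\item \emph{Localization.} A Serre subcategory $\sS\subset\sA$ gives a cofiber sequence of spectra $K(\sS)\to K(\sA)\to K(\sA/\sS)$.
\end{enumerate}
\end{rec}

\begin{rec}\label{rec:serre}
If $\sS$ and $\sT$ are Serre subcategories of $\sA$, then the exact functor $\sS/(\sS\cap\sT)\to\sA/\sT$ is fully faithful, and its essential image is closed under subquotients. Indeed, morphisms and subobjects in a quotient category are represented by means of subobjects and quotient objects, and these stay inside $\sS$.
\end{rec}

\begin{rec}[{\cite[Ch.~8]{MR}}]\label{rec:gk}
Let $M$ be a finitely generated module over a finitely generated $k$-algebra $B$. Its \emph{Gelfand--Kirillov dimension} $d(M)$ is the degree of growth of $\dim_k V^mM_0$, where $V\ni1$ and $M_0$ are finite-dimensional generating subspaces. We put $d(0)=-\infty$. If $B'\to B$ is a homomorphism of finitely generated algebras and $M'\subset M$ is a finitely generated $B'$-submodule, then $d(M')\leq d(M)$.

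The algebra $B$ is \emph{somewhat commutative} if it has an exhaustive filtration $F_0\subset F_1\subset\cdots$ by finite-dimensional subspaces such that $\gr B$ is commutative and finitely generated. Such an algebra is noetherian. For a good filtration on $M$, the function $\dim_kF_mM$ is nondecreasing, and for large $m$ it is a quasi-polynomial of degree $d(M)$ whose period depends only on $B$. So for $j\geq\max(d(M),0)$ the \emph{multiplicity}
\[
e_j(M)=\lim_{m\to\infty}m^{-j}\dim_kF_mM
\]
exists. It is independent of the good filtration, additive in short exact sequences, and positive exactly when $d(M)=j$. For fixed $B$ and $j$, its values are rational numbers of bounded denominator.
\end{rec}

The order filtration on differential operators is not finite-dimensional, so we need the following theorem of McConnell and Stafford \cite{MS}. We include a proof.

\begin{lem}\label{lem:ms}
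Let $R$ be a $k$-algebra with an exhaustive filtration $F_0\subset F_1\subset\cdots$ such that $\gr R$ is commutative and finitely generated. If $M$ is a module with a good filtration, then $d(M)$ is the Krull dimension of $\gr M$.
\end{lem}

\begin{proof}
Choose $x_i\in F_{a_i}R$ and $u_l\in F_{b_l}M$ whose symbols generate $\gr R$ and $\gr M$. Write $\gr M=P^s/N$, where $P$ is the polynomial ring on the $x_i$. A monomial $x^\alpha u_l$ has an $F$-degree and a length $|\alpha|$. Monomials that are linearly independent in $\gr M$ are linearly independent in $M$. Counting those of length at most $m$ gives $d(M)\geq\dim\gr M$.

Let $N'\subset P^s$ be the module of leading forms of $N$ with respect to length. Choose finitely many $F$-homogeneous elements of $N$ whose leading forms generate $N'$. Each gives an identity in $M$, up to monomials of lower $F$-degree. Likewise each commutator $[x_i,x_j]$ is a combination of monomials of $F$-degree less than $a_i+a_j$.

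Give $x_i$ the weight $La_i+1$ and $u_l$ the weight $Lb_l$. For $L$ large, the terms of lower $F$-degree in these finitely many identities also have lower weight. The weight filtrations are finite-dimensional, the associated graded ring of $R$ is a quotient of $P$, and the associated graded module of $M$ is a quotient of $P^s/N'$. Hence $d(M)\leq\dim P^s/N'=\dim P^s/N$.
\end{proof}

\section{Gersten complexes}

\begin{dfn}\label{dfn:gersten}
A \emph{filtration} on a small abelian category $\sA$ is an increasing chain of Serre subcategories $\sA_j$, $j\in\ZZ$, with $\sA_j=0$ for $j<0$. Its \emph{tower} is the diagram $j\mapsto K(\sA_j)$, and its \emph{layers} are the categories $\gr_j\sA=\sA_j/\sA_{j-1}$.

By localization, $K(\gr_j\sA)$ is the cofiber of $K(\sA_{j-1})\to K(\sA_j)$. The boundary maps give the \emph{Gersten complex} $C(\sA)$:
\[
\cdots\to K_{m+1}(\gr_{j+1}\sA)\to K_m(\gr_j\sA)\to K_{m-1}(\gr_{j-1}\sA)\to\cdots.
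\]
We write $H_{j,m}(\sA)$ for its homology at $K_m(\gr_j\sA)$. These groups form the $E^2$ page of the spectral sequence of the tower. The \emph{Chow groups} are
\[
\CH_j(\sA)=H_{j,0}(\sA)=\operatorname{im}\bigl(K_0(\gr_j\sA)\to K_0(\sA_{j+1}/\sA_{j-1})\bigr).
\]
\end{dfn}

\begin{dfn}
Let $\sA=\sA_d\neq\sA_{d-1}$. We say that $\sA$ \emph{satisfies Gersten's conjecture} if $K_m(\sA_j)\to K_m(\sA_{j+1})$ is zero for all $m$ and all $j<d$.
\end{dfn}

In that case the localization sequences break into short exact sequences. These splice to exact sequences
\[
0\to K_m(\sA)\to K_m(\gr_d\sA)\to K_{m-1}(\gr_{d-1}\sA)\to\cdots.
\]
In particular $\CH_j(\sA)=0$ for $j<d$.

\begin{exm}\label{exm:schemes}
Let $X$ be of finite type over $k$, and filter $\Coh(X)$ by dimension of support. We write $C(X)$ and $H_{j,m}(X)$ for the resulting invariants. Then $H_{j,0}(X)$ is the usual Chow group $\CH_j(X)$. If $X$ is smooth of pure dimension $n$, then the Gersten complexes of its open subsets form a flasque resolution of the Zariski sheaves $\sK_m$, so that $H_{n-p,m-p}(X)\cong H^p(X,\sK_m)$. See \cite[\S7.5]{Quillen} and \cite{Rost}.
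\end{exm}

\begin{exm}
For a somewhat commutative algebra $B$, we filter $\fmod(B)$ by Gelfand--Kirillov dimension and write $C(B)$, $H_{j,m}(B)$ and $\CH_j(B)$. For commutative $B$ this agrees with the previous example.
\end{exm}

\begin{exm}\label{exm:perverse}
Consider one of the perverse t-structures on $\mathrm{D}^b(\Coh(X))$ used in \cite[\S7]{Barwick}. Its truncation functors commute with restriction to open subsets. So it restricts to a bounded t-structure on the complexes whose support has dimension at most $j$, as does the standard t-structure. Apply the Theorem of the Heart to both restrictions. It follows that the tower of perverse coherent sheaves, filtered by dimension of support, is equivalent to the tower of $\Coh(X)$.
\end{exm}

\section{Differential polynomial rings}

\begin{ntn}\label{ntn:ore}
Let $B$ be a left noetherian ring with a derivation $\delta$. Let $A=B[t;\delta]$ be the ring obtained by adjoining $t$ subject to $tb-bt=\delta(b)$. It is left noetherian, and it is free as a right $B$-module on the powers of $t$. The subgroups $A_{\leq m}=\bigoplus_{i\leq m}t^iB$ are $B$-bimodules, and $A_{\leq m}/A_{\leq m-1}\cong B$ as bimodules.

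Let $\sS\subset\fmod(B)$ be a Serre subcategory. A $B$-module is \emph{locally in $\sS$} if all its finitely generated submodules lie in $\sS$. Such modules form a Serre subcategory of $\Mod(B)$ that is closed under directed unions. By the filtration just described, it is also stable under $A\otimes_B-$.

We write $\sN(\sS)\subset\fmod(A)$ for the Serre subcategory of modules that are locally in $\sS$ as $B$-modules. These are exactly the quotients of the modules $A\otimes_BP$ with $P\in\sS$.
\end{ntn}

For $\sS=\fmod(B)$, the next result is a case of \cite[\S6, Th.~7]{Quillen}. We follow Quillen's proof and keep track of $\sS$. For $\delta=0$, compare \cite{MochizukiSannai}.

\begin{prp}\label{prp:induction}
The functor $A\otimes_B-$ induces an equivalence $K(\sS)\simeq K(\sN(\sS))$.
\end{prp}

\begin{proof}
Let $R=\bigoplus_{m\geq0}A_{\leq m}z^m$ be the Rees ring, with $z$ central. It is a differential polynomial ring over $B[z]$, hence left noetherian. The quotient $\overline R=R/zR$ is a polynomial ring over $B$ in one central variable. Let $T$ be either $R$ or $\overline R$. Then $T$ is free as a right $B$-module, and $B=T/T_{>0}$ has flat dimension at most $2$ as a right $T$-module.

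Let $\sG(T)$ be the category of finitely generated, nonnegatively graded $T$-modules all of whose components lie in $\sS$. We first show that the functors $P\mapsto T(-m)\otimes_BP$ induce an equivalence
\begin{equation}\label{eq:graded}
\bigoplus_{m\geq0}K(\sS)\simeq K(\sG(T)).
\end{equation}

Put $\tau_iN=\Tor_i^T(B,N)$, and let $\sG'\subset\sG(T)$ consist of the $N$ with $\tau_iN=0$ for all $i>0$. It contains the modules $T(-m)\otimes_BP$, and every object of $\sG(T)$ is a quotient of a finite sum of these. Second syzygies lie in $\sG'$. So $K(\sG')\simeq K(\sG(T))$ by resolution.

For $N\in\sG'$, let $N^{(m)}$ be the submodule generated in degrees at most $m$. We claim that $N^{(m)}\in\sG'$ and that the natural surjection
\[
\epsilon\colon T(-m)\otimes_B(\tau_0N)_m\to N^{(m)}/N^{(m-1)}
\]
is an isomorphism. We use descending induction, starting from $N^{(m)}=N$ for large $m$. Assume that $N^{(m)}\in\sG'$. Since $\tau_0N^{(m-1)}\to\tau_0N^{(m)}$ is injective, $\tau_1(N^{(m)}/N^{(m-1)})=0$. Since $\tau_0\epsilon$ is an isomorphism, it follows that $\tau_0(\ker\epsilon)=0$, and so $\ker\epsilon=0$. The long exact sequence now gives $N^{(m-1)}\in\sG'$. This proves the claim.

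The functors $N\mapsto(\tau_0N)_m$ from $\sG'$ to $\sS$ are exact. By the claim and additivity, they give an inverse to \eqref{eq:graded} on the modules generated in degrees at most $e$, with the sum restricted to $m\leq e$. Passing to the colimit over $e$ proves \eqref{eq:graded}.

The functor $N\mapsto N/(z-1)N$ identifies $\fmod(A)$ with the quotient of the finitely generated graded $R$-modules by those killed by a power of $z$. It carries $\sG(R)$ into $\sN(\sS)$. Every $M\in\sN(\sS)$ arises in this way: if $P\in\sS$ is a $B$-submodule that generates $M$, take $N=\bigoplus_m A_{\leq m}Pz^m$. By Rec.~\ref{rec:serre}, localization and d\'evissage, we obtain a cofiber sequence
\[
K(\sG(\overline R))\to K(\sG(R))\to K(\sN(\sS)).
\]
Let $\iota_m$ denote the inclusion of the $m$-th summand in \eqref{eq:graded}. The exact sequences
\[
0\to R(-m-1)\otimes_BP\xrightarrow{\ z\ }R(-m)\otimes_BP\to\overline R(-m)\otimes_BP\to0
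\]
show that the first map is $\iota_m-\iota_{m+1}$ on the $m$-th summand. Hence $\iota_0$ identifies its cofiber with $K(\sS)$. The composite of $\iota_0$ with the second map is induced by $A\otimes_B-$.
\end{proof}

We now insert a Serre subcategory between $\sN(\sS')$ and $\sN(\sS)$.

\begin{dfn}
Let $\sS'\subset\sS$ be Serre subcategories of $\fmod(B)$. Let $\sA(\sS',\sS)$ consist of the finitely generated $A$-modules $M$ that contain a $B$-submodule $P\in\sS$ such that $M/P$ is locally in $\sS'$. Thus
\[
\sN(\sS')\subset\sA(\sS',\sS)\subset\sN(\sS).
\]
\end{dfn}

This is a Serre subcategory. For a submodule or a quotient of $M$, use the intersection with $P$ or the image of $P$. For an extension $M$ of $(M'',P'')$ by $(M',P')$, let $P$ be generated by $P'$ and lifts of finitely many generators of $P''$. Then $P\in\sS$ because $M\in\sN(\sS)$, and $M/P$ is an extension of $M''/P''$ by a quotient of $M'/P'$.

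\begin{prp}\label{prp:null}
The inclusion
\[
\sA(\sS',\sS)/\sN(\sS')\to\sN(\sS)/\sN(\sS')
\]
induces a null map of $K$-theory spectra.
\end{prp}

\begin{proof}
For any $A$-module $M$, put $\Phi M=A\otimes_BM$. This is an exact endofunctor of $\Mod(A)$. There is a natural exact sequence of $A$-modules
\begin{equation}\label{eq:char}
0\to\Phi M\to\Phi M\to M\to0,
\end{equation}
whose first map is $a\otimes x\mapsto at\otimes x-a\otimes tx$. This map is well defined because $tb-bt=\delta(b)$. It is injective because it raises the degree in $t$ by one and preserves leading coefficients. Its cokernel is $M$ by division with remainder.

Let $\sT\subset\Mod(A)$ be the Serre subcategory of all $A$-modules that are locally in $\sS'$. The functor $\Phi$ preserves $\sT$. So $\Phi$ and \eqref{eq:char} descend to $\Mod(A)/\sT$. By Rec.~\ref{rec:serre}, both categories in the statement are full abelian subcategories of $\Mod(A)/\sT$.

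Let $M\in\sA(\sS',\sS)$, and choose $P\subset M$ as in the definition. The injection $A\otimes_BP\to\Phi M$ has cokernel $A\otimes_B(M/P)$, which lies in $\sT$. Hence $\Phi M$ is isomorphic in $\Mod(A)/\sT$ to the object $A\otimes_BP$ of $\sN(\sS)$. Therefore $\Phi$ restricts to an exact functor from the first category to the second. If $\iota$ denotes the inclusion, then \eqref{eq:char} and additivity give $K(\Phi)\simeq K(\Phi)+K(\iota)$.
\end{proof}

\section{The Splitting Theorem}

We keep the notation of Nt.~\ref{ntn:ore}. Given a filtration $(\sB_j)$ on $\fmod(B)$, put
\[
\sN_j=\sN(\sB_j)\qquad\text{and}\qquad\sA_j=\sA(\sB_{j-1},\sB_j).
\]
We call $(\sA_j)$ the \emph{induced filtration} on $\fmod(A)$. The two filtrations interleave:
\[
\cdots\subset\sN_{j-1}\subset\sA_j\subset\sN_j\subset\sA_{j+1}\subset\cdots.
\]

\begin{thm}[Splitting]\label{thm:splitting}
Let $Y_\bullet$ be the tower with $Y_j=K(\sA_j/\sN_{j-1})$ and null transition maps. There is an equivalence of towers
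\[
K(\sB_{\bullet-1})\oplus Y_\bullet\simeq K(\sA_\bullet)
\]
whose first component is induced by $A\otimes_B-$. In particular, this functor induces isomorphisms $H_{j,m}(\fmod(B))\cong H_{j+1,m}(\fmod(A))$.
\end{thm}

\begin{proof}
Localization gives a map of cofiber sequences
\[
\begin{array}{ccccc}
K(\sN_{j-1})&\xrightarrow{\ i\ }&K(\sA_j)&\longrightarrow&Y_j\\[2pt]
\|&&\big\downarrow{\scriptstyle f}&&\big\downarrow{\scriptstyle c}\\[2pt]
K(\sN_{j-1})&\longrightarrow&K(\sN_j)&\longrightarrow&K(\sN_j/\sN_{j-1}),
\end{array}
\]
and $c$ is null by Pr.~\ref{prp:null}. The boundary map $Y_j\to\Sigma K(\sN_{j-1})$ factors through $c$, so the top row has a section $s'\colon Y_j\to K(\sA_j)$.

The composite of $fs'$ with the projection to $K(\sN_j/\sN_{j-1})$ is homotopic to $c$. So $fs'\simeq fiu$ for some $u\colon Y_j\to K(\sN_{j-1})$. Then $s_j=s'-iu$ is another section, and $fs_j$ is null.

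The transition map $K(\sA_j)\to K(\sA_{j+1})$ factors through $f$, so its composite with $s_j$ is null. A map of towers amounts to a map at each level together with a homotopy for each consecutive square. Hence the $s_j$ define a map of towers $Y_\bullet\to K(\sA_\bullet)$. Its sum with $K(\sN_{\bullet-1})\to K(\sA_\bullet)$ is an equivalence at each level. By Pr.~\ref{prp:induction}, the functor $A\otimes_B-$ identifies the towers $K(\sB_\bullet)$ and $K(\sN_\bullet)$.

It remains to see that $Y_\bullet$ contributes nothing to homology. The cofiber of $Y_{j-1}\to Y_j$ is $Y_j\oplus\Sigma Y_{j-1}$. The differential kills the first summand, and it maps the second isomorphically onto the first summand of the next term. So this complex is acyclic.
\end{proof}

For algebras of polynomial growth, the induced filtration is the expected one.

\begin{prp}\label{prp:gk}
Let $B$ be somewhat commutative, let $\delta$ be $k$-linear, and let $(\sB_j)$ be the filtration by Gelfand--Kirillov dimension. Then $A$ is somewhat commutative, and $(\sA_j)$ is its filtration by Gelfand--Kirillov dimension.
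\end{prp}

\begin{proof}
Since $\gr B$ is finitely generated, the Leibniz rule gives $w\geq1$ such that $\delta(F_mB)\subset F_{m+w-1}B$ for all $m$. Put $F_mA=\sum_it^iF_{m-iw}B$. Then $\gr A=(\gr B)[t]$, so $A$ is somewhat commutative. A good filtration on a $B$-module $P$ gives the good filtration $\sum_it^i\otimes F_{m-iw}P$ on $A\otimes_BP$. Hence $d(A\otimes_BP)=d(P)+1$, and every object of $\sN_j$ has dimension at most $j+1$.

Fix $j\geq0$. Let $M$ be a finitely generated $A$-module with $d(M)\leq j$, and let $P\subset M$ be a finitely generated $B$-submodule. For good filtrations on $P$ and $M$, there is a constant $c$ with $F_mP\subset F_{m+c}M$ for all $m$. Hence $d(P)\leq j$ and $e_j(P)\leq e_j(M)$. The multiplicities of $B$-modules have bounded denominator, so we may choose $P$ with $e_j(P)$ maximal. Then $e_j(P'/P)=0$ for every finitely generated $B$-submodule $P'\supset P$ of $M$. Thus $M/P$ is locally in $\sB_{j-1}$, and $M\in\sA_j$.

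Conversely, let $M\in\sA_j$. The function $e_{j+1}$ is additive on $\sN_j$ and vanishes on $\sN_{j-1}$. So it factors through $K_0(\sN_j/\sN_{j-1})$, where the class of $M$ is zero by Pr.~\ref{prp:null}. Hence $e_{j+1}(M)=0$, that is, $d(M)\leq j$.
\end{proof}

\begin{cor}\label{cor:iterated}
Let $B$ be somewhat commutative, and let $A=B[t_1;\delta_1]\cdots[t_r;\delta_r]$ with $k$-linear derivations $\delta_i$. Filter both module categories by Gelfand--Kirillov dimension. Then the tower of $A$ is the direct sum of the tower of $B$, shifted by $r$, and a tower with null transition maps. The functor $A\otimes_B-$ induces isomorphisms $H_{j,m}(B)\cong H_{j+r,m}(A)$.
\end{cor}

\section{The Comparison Theorem}

In this section $X$ is a separated scheme of finite type over $k$. It may be singular.

\begin{dfn}\label{dfn:solvable}
A \emph{sheaf of differential operators of rank $r$} on $X$ is a sheaf of $k$-algebras $\sD$ with an exhaustive filtration $\sO_X=\sD_0\subset\sD_1\subset\cdots$ such that $E=\sD_1/\sD_0$ is locally free of rank $r$ and $\gr\sD=\Sym E$.

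A \emph{chart} is an affine open $V\subset X$ on which there are sections $t_1,\dots,t_r$ of $\sD_1$ that lift a basis of $E$ and satisfy
\[
[t_i,t_j]\in\sO(V)+\sum_{l<j}\sO(V)t_l\qquad\text{for }i<j.
\]
We call $\sD$ \emph{locally solvable} if $X$ is covered by charts.
\end{dfn}

Every affine open subset of a chart is a chart. On a chart, the ordered monomials in the $t_i$ form a basis of $\sD(V)$ over $\sO(V)$. Moreover $[t_j,-]$ preserves the subring generated by $\sO(V)$ and $t_1,\dots,t_{j-1}$. Hence
\begin{equation}\label{eq:chart}
\sD(V)=\sO(V)[t_1;\delta_1]\cdots[t_r;\delta_r].
\end{equation}

\begin{exm}
The following are locally solvable.
\begin{enumerate}[(1)]
\item For $X$ smooth, the sheaf $\sD_X$ generated by functions and vector fields, and its twisted forms. \'Etale coordinates give charts.
\item For $X$ smooth with a strict normal crossings divisor, the sheaf of logarithmic differential operators.
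\item The commutative algebra $\Sym E$ of any vector bundle.
\item The sheaf $\sO_X\otimes U(\fg)$ attached to an action on $X$ of a finite-dimensional solvable Lie algebra $\fg$.
\end{enumerate}
\end{exm}

\begin{ntn}
Let $\Coh(\sD)$ be the noetherian abelian category of $\sD$-modules that are quasicoherent over $\sO_X$ and locally finitely generated over $\sD$. Let $\pi\colon\EE=\Spec\Sym E\to X$ be the projection. Every $M\in\Coh(\sD)$ has a good filtration. The support of $\gr M$ is the \emph{characteristic variety} $\Ch(M)\subset\EE$.

We filter $\Coh(\sD)$ by $\dim\Ch(M)$, and we write $C(\sD)$, $H_{j,m}(\sD)$ and $\CH_j(\sD)$. For a closed subset $Z\subset X$, we write $\Coh_Z(\sD)$ for the modules supported on $Z$, with the restricted filtration, and $C_Z(\sD)$ for its Gersten complex.
\end{ntn}

For $M\in\Coh(\sD)_j$, let $\CC_j(M)$ be the $j$-dimensional cycle of $\gr M$. It is independent of the good filtration and additive in short exact sequences. It is effective, and it vanishes only if $M\in\Coh(\sD)_{j-1}$. So every object of $\gr_j\Coh(\sD)$ has finite length.

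\begin{lem}\label{lem:localization}
Let $\sD$ be locally solvable, and let $Z\subset X$ be closed with complement $U$. Then the sequence of complexes
\[
0\to C_Z(\sD)\to C(\sD)\to C(\sD|_U)\to0
\]
is exact.
\end{lem}

\begin{proof}
Restriction identifies $\Coh(\sD|_U)$ with $\Coh(\sD)/\Coh_Z(\sD)$. By Rec.~\ref{rec:serre}, the functor
\[
\Coh(\sD)_j/\Coh_Z(\sD)_j\to\Coh(\sD|_U)_j
\]
is fully faithful. We show that it is essentially surjective.

Let $M\in\Coh(\sD|_U)_j$, and let $\nu\colon U\to X$ be the inclusion. Choose a coherent $\sD$-submodule $N\subset\nu_*M$ with $N|_U=M$. Let $V\subset X$ be a chart, and cover $U\cap V$ by finitely many affine opens $V_i$. Then $N(V)$ is a finitely generated $\sD(V)$-submodule of $\bigoplus_iM(V_i)$. By Rec.~\ref{rec:gk} and Lm.~\ref{lem:ms},
\[
\dim\Ch(N|_V)=d(N(V))\leq\max_id(M(V_i))\leq j.
\]
So $N\in\Coh(\sD)_j$, as required.

Localization now gives a cofiber sequence of towers, and hence long exact sequences for the $K$-groups of their layers. By Rec.~\ref{rec:serre}, the category $\gr_j\Coh_Z(\sD)$ is a full subcategory of $\gr_j\Coh(\sD)$ closed under subquotients. All objects here have finite length, so by d\'evissage the map on $K$-groups is the inclusion of a direct summand. The long exact sequences therefore break into short ones.
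\end{proof}

The exact functor $\sD\otimes_{\sO_X}-$ carries a coherent sheaf $F$ to a module with associated graded $\pi^*F$. So it raises dimensions by $r$ and induces a map $C(X)\to C(\sD)$ with this shift.

\begin{thm}[Comparison]\label{thm:comparison}
Let $\sD$ be a locally solvable sheaf of differential operators of rank $r$ on $X$. Then $\sD\otimes_{\sO_X}-$ induces isomorphisms
\[
H_{j,m}(X)\cong H_{j+r,m}(\sD)
\]
for all $j$ and $m$. Hence it induces an isomorphism of spectral sequences from $E^2$ on, and it matches the two filtrations on $G_*(X)\cong K_*(\Coh(\sD))$.
\end{thm}

\begin{proof}
If $X$ is a chart, then the filtration on $\Coh(\sD)$ is the filtration by Gelfand--Kirillov dimension, by Lm.~\ref{lem:ms}. In this case the first assertion follows from \eqref{eq:chart} and Cor.~\ref{cor:iterated}.

In general we induct on the number $s$ of charts needed to cover $X$. Write $X=U\cup V$, where $V$ is a chart and $U$ is a union of $s-1$ charts. Since $X$ is separated, $U\cap V$ is also a union of $s-1$ charts. So the assertion holds for $U$, $V$ and $U\cap V$.

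Put $Z=X\setminus U=V\setminus(U\cap V)$. Lm.~\ref{lem:localization} applies to $\sD$ and to $\sO_X$, which is a sheaf of differential operators of rank $0$. The functor $\sD\otimes_{\sO_X}-$ gives a map between the two exact sequences. Applying this on $V$, the five lemma shows that $C_Z(\sO_V)\to C_Z(\sD|_V)$ is a quasi-isomorphism. Restriction from $X$ to $V$ is a filtered equivalence on modules supported on $Z$. Hence $C_Z(\sO_X)\to C_Z(\sD)$ is a quasi-isomorphism. The five lemma, applied to $Z\subset X$, completes the induction.

The last assertion follows because both towers are finite.
\end{proof}

\begin{rmk}
Let $k$ be perfect of characteristic $p$, and let $X$ be smooth. Then $\sD_X$ is an Azumaya algebra on the Frobenius twist of $T^*X$ \cite{BMR}. So the theorem computes the $K$-cohomology of this Azumaya algebra, integrally, in terms of that of $X$.
\end{rmk}

\section{Application: Gersten's conjecture for Weyl algebras}

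\begin{thm}\label{thm:weyl}
Let $k$ be any field. Let $A$ be a Weyl algebra $A_n(k)$, or the enveloping algebra of a finite-dimensional solvable Lie algebra. Filter $\sA=\fmod(A)$ by Gelfand--Kirillov dimension. Then $K(\sA_j)\to K(\sA_{j+1})$ is null for every $j<d(A)$. In particular, $A$ satisfies Gersten's conjecture.
\end{thm}

\begin{proof}
Both algebras have the form $k[t_1;\delta_1]\cdots[t_r;\delta_r]$ with $r=d(A)$. For the Weyl algebra, adjoin the coordinates and then the partial derivatives. For the enveloping algebra, use a chain of subalgebras, each an ideal of codimension one in the next. Now apply Cor.~\ref{cor:iterated} with $B=k$.
\end{proof}

When all the derivations vanish, the same proof recovers Sherman's theorem for affine space \cite{Sherman}.

\begin{exm}
Let $k$ have characteristic zero, and let $Q_n$ be the skew field of fractions of $A_n(k)$. The modules of dimension less than $2n$ are the torsion modules. By Bernstein's inequality, no nonzero module has dimension less than $n$. Let $\Sigma_j$ be the set of isomorphism classes of simple objects of $\gr_j\sA$, so that $\Sigma_n$ is the set of simple holonomic modules. Since $K(\sA)\simeq K(k)$ by Pr.~\ref{prp:induction}, we obtain for every $m$ an exact sequence
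\[
0\to K_m(k)\to K_m(Q_n)\to\bigoplus_{S\in\Sigma_{2n-1}}K_{m-1}(D_S)\to\cdots\to\bigoplus_{S\in\Sigma_n}K_{m-n}(D_S)\to0.
\]
\end{exm}

\begin{cor}\label{cor:local}
Let $X$ be smooth, separated and connected of dimension $n$, and let $\sD$ be locally solvable of rank $r$. Then
\[
H_{n+r-p,\,m-p}(\sD)\cong H^p(X,\sK_m).
\]
For $x\in X$, the complex $\colim_{U\ni x}C(\sD|_U)$ is a resolution of $K_*(\sO_{X,x})\cong K_*(\sD_x)$. In particular, $K_*(\sD_x)$ injects into the $K$-theory of the skew field of fractions of $\sD_x$.
\end{cor}

\begin{proof}
Combine Th.~\ref{thm:comparison}, for $X$ and for the neighbourhoods of $x$, with Ex.~\ref{exm:schemes}. The top layer of $\Coh(\sD|_U)$ is the category of finite-dimensional vector spaces over the skew field in question.
\end{proof}

\section{Application: Characteristic cycles and holonomic modules}

On Chow groups, the inverse of the comparison map is explicit.

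\begin{thm}\label{thm:cc}
Let $\sD$ be locally solvable on $X$. For every $j$, the characteristic cycle induces an isomorphism
\[
\CC_j\colon\CH_j(\sD)\cong\CH_j(\EE).
\]
\end{thm}

\begin{proof}
For $M\in\Coh(\sD)_i$, the class $[\gr M]\in K_0(\Coh(\EE)_i)$ is independent of the good filtration and additive in $M$. This is the usual argument \cite[App.~D]{HTT}: any two good filtrations are joined by a finite chain in which consecutive associated graded modules are extensions of the same two sheaves, and these sheaves are supported on $\Ch(M)$.

Taking $i=j+1$ and $i=j-1$, we obtain a homomorphism
\[
K_0\bigl(\Coh(\sD)_{j+1}/\Coh(\sD)_{j-1}\bigr)\to K_0\bigl(\Coh(\EE)_{j+1}/\Coh(\EE)_{j-1}\bigr).
\]
It is compatible with $\CC_j$ on the $j$-th layers. By the description of Chow groups as images in Df.~\ref{dfn:gersten}, the map $\CC_j$ descends to $\CH_j(\sD)\to\CH_j(\EE)$.

The composite
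\[
\CH_{j-r}(X)\to\CH_j(\sD)\to\CH_j(\EE)
\]
is the flat pullback $\pi^*$, which is an isomorphism \cite[Th.~3.3]{Fulton}. The first map is an isomorphism by Th.~\ref{thm:comparison}. So the second is one too.
\end{proof}

For the rest of this section, let $k$ have characteristic zero, and let $X$ be smooth and separated of pure dimension $n$. Then $\Coh(\sD_X)_{n-1}=0$ by Bernstein's inequality. The objects of $\mathbf{Hol}(X)=\Coh(\sD_X)_n$ are the \emph{holonomic} modules, and those of $\mathbf{Sub}(X)=\Coh(\sD_X)_{n+1}$ are the \emph{subholonomic} ones. The \emph{characteristic class} of a holonomic module $M$ is
\[
\mathrm{cc}(M)=(\pi^*)^{-1}\CC_n(M)\in\CH_0(X).
\]

\begin{cor}\label{cor:holonomic}
For every $m\geq0$ there is a canonical isomorphism
\[
\operatorname{im}\bigl(K_m(\mathbf{Hol}(X))\to K_m(\mathbf{Sub}(X))\bigr)\cong H^n(X,\sK_{n+m}).
\]
For $m=0$ it is given by $\mathrm{cc}$. Thus two holonomic modules have the same class in $K_0(\mathbf{Sub}(X))$ if and only if they have the same characteristic class in $\CH_0(X)$.
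\end{cor}

\begin{proof}
Since $\Coh(\sD_X)_{n-1}=0$, the group $H_{n,m}(\sD_X)$ is the cokernel of the boundary map
\[
K_{m+1}(\mathbf{Sub}(X)/\mathbf{Hol}(X))\to K_m(\mathbf{Hol}(X)).
\]
By localization, this cokernel is the image in the statement. Now apply Th.~\ref{thm:comparison}, Ex.~\ref{exm:schemes} and Th.~\ref{thm:cc}.
\end{proof}

\begin{exm}
For a closed point $x$, the module $\delta_x=\sD_X\otimes_{\sO_X}k(x)$ has characteristic class $[x]$. So every holonomic module, regular or not, is equal in $K_0(\mathbf{Sub}(X))$ to an integral combination of the $\delta_x$. The only relations among the $\delta_x$ are the rational equivalences of zero-cycles. For instance $\mathrm{cc}(\sO_X)=c_n(T^*X)$, so on $\mathbf{P}^n$ we get $[\sO]=(-1)^n(n+1)[\delta_x]$ for any rational point $x$.
\end{exm}

\section{Application: Enveloping algebras}

We now show that solvability cannot be dropped from Th.~\ref{thm:weyl}. Let $\fg$ be a finite-dimensional Lie algebra over a field $k$ of characteristic zero. Let $\fp$ be the last term of its derived series, so that $\fp=[\fp,\fp]$. Write $\fp=\fs\ltimes\fr$, with $\fr$ the radical and $\fs$ a Levi factor. Then $\fs$ is also a Levi factor of $\fg$. Let $R(\fs)$ be the Grothendieck group of finite-dimensional $\fs$-modules.

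\begin{thm}\label{thm:lie}
Let $c=\dim\fg/\fp$. Then $H_{j+c,m}(U\fg)\cong H_{j,m}(U\fp)$ for all $j$ and $m$. Moreover
\[
\CH_j(U\fg)=0\quad\text{for }j<c,\qquad\text{and}\qquad\CH_c(U\fg)\cong R(\fs).
\]
Consequently $U\fg$ satisfies Gersten's conjecture if and only if $\fg$ is solvable.
\end{thm}

Since $\fp$ is perfect, $\fr=[\fp,\fr]$. This ideal is nilpotent, and it acts as zero on every finite-dimensional simple $\fp$-module \cite[I, \S5.3]{Bourbaki}. So the finite-dimensional simple modules of $\fp$ and of $\fs$ are the same. We need two lemmas on modules of dimension one.

\begin{lem}\label{lem:levi}
Every finitely generated $U\fp$-module $M$ with $d(M)\leq1$ is finitely generated over $U\fs$.
\end{lem}

\begin{proof}
Use the standard filtration on $U\fp$. It suffices to show that $\fr$ vanishes on $\Ch(M)\subset\fp^*$. Then $\fr$ acts nilpotently on $\gr M$, which is therefore finitely generated over $\Sym\fs$. To check the vanishing, we may assume that $k$ is algebraically closed.

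The variety $\Ch(M)$ is a cone of dimension at most one. So each of its components is the origin or a line $k\lambda$. By Gabber's theorem \cite{Gabber}, the ideal of each component is closed under the Poisson bracket. Hence $\fh=\ker\lambda$ is a subalgebra of codimension one.

Assume that $\fr\not\subset\fh$, so that $\fp=\fh+\fr$. The subalgebra $\fh\cap\fr$ has codimension one in the nilpotent algebra $\fr$, so it is an ideal of $\fr$. It is also normalized by $\fh$, so it is an ideal of $\fp$. The perfect algebra $\fp$ acts trivially on the one-dimensional module $\fr/(\fh\cap\fr)$. This contradicts $\fr=[\fp,\fr]$.
\end{proof}

\begin{lem}\label{lem:injective}
For $\sB=\fmod(U\fp)$, the map $K_0(\sB_0)\to K_0(\sB_1)$ is injective.
\end{lem}

\begin{proof}
Let $L$ be a finite-dimensional simple module. For a module $M$, let $\mu_L(M)$ be the supremum, over all finite filtrations of $M$, of the number of successive quotients isomorphic to $L$. By the Schreier refinement theorem, $\mu_L$ is additive in short exact sequences, with values in $\ZZ_{\geq0}\cup\{\infty\}$. On $K_0(\sB_0)$ the $\mu_L$ are the coordinates in the basis of simple modules. So it suffices to show that $\mu_L(M)$ is finite for all $M\in\sB_1$.

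Call $M$ \emph{critical} if $d(M)=1$ and every nonzero submodule has finite codimension. Let $d(M)=1$, and let $M'$ be maximal among the submodules with $d(M/M')=1$. Then $M/M'$ is critical, and $e_1(M')<e_1(M)$. By induction on the multiplicity, every object of $\sB_1$ has a finite filtration whose quotients are critical or finite-dimensional. So we may assume that $M$ is critical.

Let $0\neq M_1\subset\cdots\subset M_l=M$ be a filtration. The module $M_1$ is infinite-dimensional, so it is not isomorphic to $L$. The quotient $M/M_1$ is finite-dimensional, hence semisimple over $\fs$ by Weyl's theorem. The number of successive quotients isomorphic to $L$ is therefore at most
\[
\dim_k\Hom_{\fs}(M/M_1,L)\leq\dim_k\Hom_{\fs}(M,L).
\]
This bound does not depend on the filtration, and it is finite by Lm.~\ref{lem:levi}.
\end{proof}

\begin{proof}[Proof of Th.~\ref{thm:lie}]
Refine the derived series to a chain of subalgebras from $\fp$ to $\fg$, each an ideal of codimension one in the next. This exhibits $U\fg$ as a $c$-fold differential polynomial ring over $U\fp$. So Cor.~\ref{cor:iterated} gives the first assertion, and also the vanishing for $j<c$.

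The group $\CH_0(U\fp)$ is the image of $K_0(\sB_0)\to K_0(\sB_1)$. By Lm.~\ref{lem:injective}, it is $K_0(\sB_0)\cong R(\fs)$.

If $\fg$ is solvable, then Gersten's conjecture holds by Th.~\ref{thm:weyl}. Otherwise $\fp\neq0$, so $c<\dim\fg=d(U\fg)$. Since $\CH_c(U\fg)\neq0$, the conjecture fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH} B.~Antieau, D.~Gepner and J.~Heller, \emph{$K$-theoretic obstructions to bounded t-structures}, Invent. Math. \textbf{216} (2019).

\bibitem{ArdakovWadsley} K.~Ardakov and S.~Wadsley, \emph{$K_0$ and the dimension filtration for $p$-torsion Iwasawa modules}, Proc. London Math. Soc. \textbf{97} (2008).

\bibitem{Barwick} C.~Barwick, \emph{On exact $\infty$-categories and the Theorem of the Heart}, Compos. Math. \textbf{151} (2015).

\bibitem{BelmansKlein} P.~Belmans and S.~Klein, \emph{Relative tensor triangular Chow groups for coherent algebras}, arXiv:1607.03423.

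\bibitem{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c and D.~Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. \textbf{167} (2008).

\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem{Efimov} A.~I. Efimov, \emph{Theorem of the heart for Weibel's homotopy $K$-theory}, arXiv:2603.08653.

\bibitem{Feld} N.~Feld, \emph{Finite-coefficient Gersten injectivity fails in ramified mixed characteristic}, arXiv:2608.05005.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Gabber} O.~Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. \textbf{103} (1981).

\bibitem{Gillet} H.~Gillet, \emph{Riemann--Roch theorems for higher algebraic $K$-theory}, Adv. Math. \textbf{40} (1981).

\bibitem{Groechenig} M.~Groechenig, \emph{Higher de Rham epsilon factors}, arXiv:1807.03190.

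\bibitem{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem{Kato} K.~Kato, \emph{Attempts on SGA for non-commutative rings}, arXiv:1903.05782.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative noetherian rings}, revised ed., Amer. Math. Soc., 2001.

\bibitem{MS} J.~C. McConnell and J.~T. Stafford, \emph{Gelfand--Kirillov dimension and associated graded modules}, J. Algebra \textbf{125} (1989).

\bibitem{MochizukiSannai} S.~Mochizuki and A.~Sannai, \emph{Homotopy invariance of higher $K$-theory for abelian categories}, arXiv:1304.3784.

\bibitem{OpenAI} OpenAI, \emph{An integral counterexample to Gersten's conjecture}, preprint, 2026, github.com/openai/math.

\bibitem{PaninSuslin} I.~Panin and A.~Suslin, \emph{On a Grothendieck conjecture for Azumaya algebras}, St. Petersburg Math. J. \textbf{9} (1998).

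\bibitem{Pappacena} C.~J. Pappacena, \emph{The BGQ spectral sequence for noncommutative spaces}, arXiv:math/0211332.

\bibitem{Patel} D.~Patel, \emph{De Rham $\varepsilon$-factors}, Invent. Math. \textbf{190} (2012).

\bibitem{Quillen} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem{RSW} M.~Ramzi, V.~Sosnilo and C.~Winges, \emph{Every spectrum is the $K$-theory of a stable $\infty$-category}, arXiv:2401.06510.

\bibitem{Rost} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996).

\bibitem{Sherman} C.~Sherman, \emph{$K$-cohomology of regular schemes}, Comm. Algebra \textbf{7} (1979).

\bibitem{Stafford} J.~T. Stafford, \emph{Non-holonomic modules over Weyl algebras and enveloping algebras}, Invent. Math. \textbf{79} (1985).

\end{thebibliography}

\end{document}
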